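\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Non-compactness of higher-order Sobolev embeddings into $L^\infty$}
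\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang, Musil, Ol\v s\'ak and Pick stated that the ball measure of non-compactness of the embedding $V_0^kL^{n/k,1}(\Omega)\to L^\infty(\Omega)$ is $2^{-k/n}$ times its norm, and deduced that this embedding is never maximally non-compact. Their argument covers only $k=1$. We first show that the formula is false for $k=n=2$, and we find the true factor, which is $3/(4+\sqrt2)$. We then prove that the embedding fails to be maximally non-compact in the whole range $1\le k\le n$. For $k<n$ we obtain an explicit gap between the measure of non-compactness and the norm, of the optimal order in $n$ for each fixed $k$. For $k=n\ge3$ we show that an extremal function has a corner at its peak, and that a peak of the opposite sign elsewhere is incompatible with such a corner.
\end{abstract}

\maketitle

\section{Introduction}

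\noindent
A Sobolev embedding with a sharp target is usually not compact. One then asks how well the image of the unit ball can still be approximated by finite sets. The following quantity records the answer.

\begin{definition}
Let $T\colon X\to Y$ be a bounded linear map between normed spaces. Its \emph{ball measure of non-compactness} $\alpha(T)$ is the infimum of those $\varrho>0$ for which finitely many balls of radius $\varrho$ in $Y$ cover the image of the unit ball of $X$. The map is \emph{maximally non-compact} if $\alpha(T)=\nrm T$.
\end{definition}

Maximal non-compactness was established by Hencl \cite{Hen} for the classical Sobolev embedding, by Bouchala \cite{Bou} for Lorentz targets, and by Lang, Musil, Ol\v s\'ak and Pick \cite{LMOP} for weak Lebesgue targets. Targets of Brezis--Wainger type and Marcinkiewicz spaces were treated later in \cite{LMP,MMMP}.

The target $L^\infty$ is exceptional. Let $k,n\in\N$, $k\le n$, and let $\Omega\subset\rn$ be open, bounded and nonempty. We consider the embedding (see \cite{Ste})
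\begin{equation}\label{E:emb}
I\colon V_0^kL^{\frac nk,1}(\Omega)\to L^\infty(\Omega),
\end{equation}
whose domain carries the norm $\nrm u_V=\sum_{\abs\beta=k}\nrm{D^\beta u}_{L^{n/k,1}}$. Theorem~5.5 of \cite{LMOP} asserts that
\begin{equation}\label{E:claim}
\alpha(I)=2^{-\frac kn}\nrm I .
\end{equation}
The inequality ``$\ge$'' is proved there by a coloring argument, which is avoided in \cite{MMMP}. The inequality ``$\le$'' rests on an estimate of the \emph{span}
\begin{equation*}
\sigma(I)=\sup\{\esssup u-\essinf u:\nrm u_V\le1\},
\end{equation*}
namely on \cite[Proposition~5.4]{LMOP}. In its proof, an inequality for disjointly supported functions is applied to the derivatives of mollifications of $u^+$ and $u^-$, and the supports of these may overlap. For $k=1$ the mollification can be left out and the argument is correct (see also \cite[Theorem~3.5]{CP}). For higher orders the statement itself can fail.

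\begin{example}
Let $k=n=2$, so that $\nrm u_V=\nrm{u_{xx}}_1+\nrm{u_{xy}}_1+\nrm{u_{yy}}_1$. For $u\in C_c^\infty(\R^2)$ we have
\begin{equation*}
4u(0)=\int\sgn(xy)\,u_{xy}
\quad\text{and}\quad
8u(0)=\int\sgn(x^2-y^2)\,(u_{xx}-u_{yy}),
\end{equation*}
the second identity being the first one rotated by $\pi/4$. Hence $\nrm I\le\frac1{12}$. Now put
\begin{equation*}
\Lambda(x)=(1-\abs x)_+\quad\text{and}\quad u(x,y)=\bigl(\Lambda(x)-\Lambda(x-2)\bigr)\Lambda(y).
\end{equation*}
The measures $u_{xx}$, $u_{xy}$, $u_{yy}$ have total variations $6$, $8$, $8$, and $u$ takes the values $\pm1$. After mollifying and rescaling, we get $\sigma(I)\ge\frac2{22}$. Since $\alpha(I)=\sigma(I)/2$ (Proposition~\ref{P:span}), it follows that $\alpha(I)\ge\frac1{22}>\frac12\nrm I$, contrary to \eqref{E:claim}.
\end{example}

This raises two questions.

\begin{question}\label{Q:1}
What is the true value of $\alpha(I)$ for $k=n=2$?
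\end{question}

We answer it in Theorem~\ref{T:plane}:
\begin{equation*}
\nrm I=\frac1{12},\qquad\alpha(I)=\frac1{16+4\sqrt2}=\frac3{4+\sqrt2}\,\nrm I .
\end{equation*}
The main task is to construct, for every pair of points $a,b$, a bounded field which represents the functional $u\mapsto u(a)-u(b)$ in terms of the Hessian. Our fields are piecewise constant. This device comes from the limit analysis of plastic plates, where moment fields are matched against yield-line mechanisms such as those in \cite{Joh}.

\begin{question}\label{Q:2}
Can \eqref{E:emb} be maximally non-compact for some $2\le k\le n$?
\end{question}

This is Question~3 of \cite{LMOP}. The negative answer given there is deduced from \eqref{E:claim}, and we know of no other published proof. We show that the answer is negative for all $k$ and $n$ (Theorem~\ref{T:main}). For $k<n$ we prove in Theorem~\ref{T:below} that
\begin{equation*}
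\frac{\min\{k,n-k\}}{6(2^k+2)\,n}\le1-\frac{\alpha(I)}{\nrm I}\le1-2^{-\frac kn}.
\end{equation*}
For fixed $k$, both bounds are of order $1/n$. The proof represents point evaluation by a homogeneous kernel, and exploits the fact that three translates of the kernel cannot have pairwise opposite signs. For $k=n$ and the Euclidean norm of $\nabla^nu$, an explicit kernel of this type was found by Shafrir \cite{Sha}. For the norm considered here we have to work with a kernel that is not known explicitly.

The case $k=n\ge3$ is the hardest one, because the kernel is then merely bounded and the argument above gives nothing. We study extremal functions instead. Concentration-compactness in the spirit of Lions \cite{Lio} shows that maximal non-compactness would produce a function with two extremal peaks of opposite signs. We exclude such a function by combining a convexity property along the coordinate axes with a blow-up argument (Theorem~\ref{T:top}).

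All our results remain valid if the terms of $\nrm u_V$ are given arbitrary positive weights, with constants in the planar case that we compute. We do not find the exact value of $\alpha(I)$ when $k\ge2$ and $n\ge3$, nor do we decide whether \eqref{E:claim} holds for some of these pairs. For $k=n\ge3$ our gap is not explicit.

\section{Span of the embedding}

We begin with the notation and with the reduction of the problem to an inequality on $\rn$.

\heading{Lorentz spaces}
Throughout, $p=n/k$. If $f^*$ is the nonincreasing rearrangement of $f$, then
\begin{equation*}
\nrm f_{p,1}=\int_0^\infty t^{\frac1p-1}f^*(t)\dd t
\end{equation*}
is a norm, equal to $\nrm f_1$ for $p=1$. For $p>1$, the dual of $L^{p,1}(\rn)$ is isometric to the space $M$ with the norm
\begin{equation*}
\nrm f_M=\sup_{0<\abs E<\infty}\frac1{p\abs E^{1/p}}\int_E\abs f,
\end{equation*}
see \cite[Chapter~II, \S5]{KPS}.

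\heading{Sobolev spaces}
We fix weights $w_\beta>0$, $\abs\beta=k$. The space $V_0^kL^{p,1}(\Omega)$ consists of the functions whose extension by zero is $k$ times weakly differentiable and for which
\begin{equation}\label{E:norm}
\nrm u_V=\sum_{\abs\beta=k}w_\beta\nrm{D^\beta u}_{p,1}
\end{equation}
is finite. The choice $w_\beta=1$ gives the norm of \cite{LMOP}. From now on $I$ denotes \eqref{E:emb} with the norm \eqref{E:norm}.

This norm is invariant under translations and under the dilations $u\mapsto u(\lambda\,\cdot)$, and mollification does not increase it. Every test function can be rescaled into $\Omega$. Therefore $\nrm I$ and $\sigma(I)$ are the least constants such that
\begin{equation}\label{E:best}
\abs{u(a)}\le\nrm I\nrm u_V\quad\text{and}\quad u(a)-u(b)\le\sigma(I)\nrm u_V
\end{equation}
for all $u\in C_c^\infty(\rn)$ and $a,b\in\rn$.

Apart from the bound $\alpha(I)\ge\sigma(I)/2$, the next statement is contained in \cite[Section~5]{LMOP}. We include the short proof.

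\begin{proposition}\label{P:span}
For all $k\le n$ we have $\alpha(I)=\sigma(I)/2$ and $\sigma(I)\ge2^{1-k/n}\nrm I$. The last inequality is an equality if $k=1$.
\end{proposition}

\begin{proof}
Each function in the unit ball is within $\sigma(I)/2$ of a constant from the compact interval $[-\nrm I,\nrm I]$. Thus $\alpha(I)\le\sigma(I)/2$.

Suppose that balls of radius $\varrho$ centered at $v_1,\dots,v_N$ cover the image of the unit ball. Let $x_0\in\Omega$ be a Lebesgue point of all the $v_i$, and let $\varepsilon>0$. The set $E$ on which $\abs{v_i-v_i(x_0)}<\varepsilon$ for all $i$ has density one at $x_0$. Take $u\in C_c^\infty(\rn)$ with $\nrm u_V<1$ and put $u_\lambda(x)=u(\lambda(x-x_0))$. For large $\lambda$, the function $u_\lambda$ is supported in $\Omega$, and $E$ meets both $\{u_\lambda>\max u-\varepsilon\}$ and $\{u_\lambda<\min u+\varepsilon\}$ in sets of positive measure. As $u_\lambda$ lies in one of the balls, $\max u-\min u\le2\varrho+4\varepsilon$. Hence $\sigma(I)\le2\alpha(I)$.

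The difference of two disjointly supported translates of $u$ has norm $2^{k/n}\nrm u_V$ and oscillation $2\nrm u_\infty$. This gives the lower bound for $\sigma(I)$. Finally, let $k=1$. Disjointly supported functions satisfy $\nrm f_{p,1}^p+\nrm g_{p,1}^p\le\nrm{f+g}_{p,1}^p$ by \cite[Proposition~2.5]{Bou}. Applying this to $\partial_iu^+$ and $-\partial_iu^-$, we get
\begin{equation*}
\max u-\min u\le\nrm I\bigl(\nrm{u^+}_V+\nrm{u^-}_V\bigr)\le2^{1-\frac1n}\nrm I\nrm u_V.\qedhere
\end{equation*}
\end{proof}

\section{Exact evaluation in the plane}

Here we answer Question~\ref{Q:1}. Let $k=n=2$. A dilation of one variable makes the weights of $u_{xx}$ and $u_{yy}$ equal. Up to a constant factor, we may therefore assume that
\begin{equation}\label{E:kappa}
\nrm u_V=\nrm{u_{xx}}_1+\kappa\nrm{u_{xy}}_1+\nrm{u_{yy}}_1\quad\text{for some $\kappa>0$}.
\end{equation}
For a bounded field $F=(A,B,C)$ on $\R^2$ and $u\in C_c^\infty(\R^2)$, we write
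\begin{equation*}
\langle F,u\rangle=\int Au_{xx}+Bu_{xy}+Cu_{yy}.
\end{equation*}
If $\abs A\le1$, $\abs B\le\kappa$ and $\abs C\le1$, then $\langle F,u\rangle\le\nrm u_V$.

Suppose that $F$ is constant on each cell of a finite polygonal partition of the plane; the cells may be unbounded. For a non-horizontal edge, let $\ell$ be the value of $\mathrm dx/\mathrm dy$ along it, and let $[A],[B],[C]$ be the jumps across it, taken as right minus left. We call
\begin{equation*}
q=[B]-\ell[C]
\end{equation*}
the \emph{flux} of the edge.

\begin{lemma}\label{L:flux}
Assume that $C$ does not jump across horizontal edges and that $[A]=\ell q$ on all the other edges. Then
\begin{equation*}
\langle F,u\rangle=\sum q\,\bigl(u(\text{lower end})-u(\text{upper end})\bigr),
\end{equation*}
where the sum runs over the non-horizontal edges and $u=0$ at infinite ends.
\end{lemma}

\begin{proof}
By Green's formula, each cell contributes $\oint(Au_x+Bu_y)\dd y-Cu_y\dd x$. The contributions of horizontal edges cancel. Any other edge yields
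\begin{equation*}
-\int\bigl([A]u_x+qu_y\bigr)\dd y=-q\int(\ell u_x+u_y)\dd y,
\end{equation*}
and the last integrand is the derivative of $u$ along the edge.
\end{proof}

Thus the coefficient of $u(z)$ is the total flux of the edges starting at $z$ minus that of the edges ending at $z$. An edge that continues through $z$ with unchanged flux contributes nothing.

\begin{theorem}\label{T:plane}
Let $k=n=2$ and let the norm be given by \eqref{E:kappa}. Then
\begin{equation*}
\nrm I=\frac1{8+4\kappa}
\quad\text{and}\quad
\alpha(I)=\frac1{2\min\{4+2\sqrt2+4\kappa,\ 8+3\kappa\}}.
\end{equation*}
In particular, $\frac12\nrm I<\alpha(I)<\frac23\nrm I$ for every $\kappa$, and $\alpha(I)=\frac3{4+\sqrt2}\nrm I$ for $\kappa=1$.
\end{theorem}

\begin{proof}
The two identities in the introductory example give $(8+4\kappa)\abs{u(0)}\le\nrm u_V$. Let $\phi$ be the odd piecewise linear function with
\begin{equation*}
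\phi(x)=\sqrt2\,x\ \text{ on }[0,2^{-\frac12}],\qquad\phi(x)=(1+2^{-\frac12}-x)_+\ \text{ on }[2^{-\frac12},\infty).
\end{equation*}
The following table lists three functions with the total variations of their second derivatives.
\begin{equation*}
\begin{array}{l|ccc|c}
u&u_{xx}&u_{xy}&u_{yy}&\text{range}\\\hline
\Lambda(x)\Lambda(y)&4&4&4&[0,1]\\
\phi(x)\Lambda(y)&4+2\sqrt2&8&4+2\sqrt2&[-1,1]\\
\Lambda(x)\Lambda(y)-\Lambda(x-1)\Lambda(y-1)&8&6&8&[-1,1]
\end{array}
\end{equation*}
Put $c=\min\{4+2\sqrt2+4\kappa,\ 8+3\kappa\}$. Mollifying these functions, we obtain the value of $\nrm I$ and the bound $\sigma(I)\ge1/c$. By Proposition~\ref{P:span}, it remains to prove that
\begin{equation}\label{E:osc}
c\,\bigl(u(a)-u(b)\bigr)\le\nrm u_V\quad\text{for $u\in C_c^\infty(\R^2)$ and $a,b\in\R^2$}.
\end{equation}

The norm is invariant under translations, dilations, reflections in the axes and the interchange of $x$ and $y$. By this and by continuity, we may take $a=(1,m)$ and $b=-a$ with $0<m\le1$. We construct a field $F$ with $\abs A,\abs C\le1$ and $\abs B\le\kappa$ such that
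\begin{equation}\label{E:calib}
\langle F,u\rangle=c'\bigl(u(a)-u(b)\bigr)\quad\text{for some $c'\ge c$}.
\end{equation}
The field will be odd, that is, $F(-z)=-F(z)$. It is thus enough to describe it for $y>-m$ and to compute the coefficients at the vertices with $y>0$. Values are always listed from left to right. Let $m_0\in(0,1)$ be the root of $m_0^2+\kappa m_0=1$.

\medskip
\emph{Case 1: $m\ge m_0$.} Then $\omega=1/m-m$ lies in $[0,\kappa]$. We set $C=-A$ and define $A$ and $B$ as follows.
\begin{equation*}
\begin{array}{l|l|l}
&\text{values}&\text{separated by the lines}\\\hline
\abs y<m&A=-1,\ 1,\ -1,\ 1&x=-1-(y+m),\quad x=y/m,\quad x=1-(y-m)\\
&B=\kappa,\ -\omega,\ \omega,\ -\kappa&x=-1,\quad x=y/m,\quad x=1\\\hline
y>m&A=-1,\ 1,\ -1,\ 1&x=-1-(y+m),\quad x=1-(y-m),\quad x=1+(y-m)\\
&B=\omega,\ -\kappa,\ \kappa&x=-1,\quad x=1
\end{array}
\end{equation*}
The function $C$ does not jump across $y=m$. On the edge $x=y/m$ we have $q=2\omega-2/m=-2m$ and $[A]=-2=\ell q$. On each remaining edge, either $\ell=0$ and only $B$ jumps, or $\ell=\pm1$, $[B]=0$ and $[C]=-[A]$. So Lemma~\ref{L:flux} applies.

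The edges starting at $a$ have fluxes $2,2\kappa,2$, and those ending at $a$ have fluxes $-2m,-\kappa-\omega,-2$. At all other vertices with $y>0$ the fluxes continue unchanged. Hence \eqref{E:calib} holds with
\begin{equation*}
c'=6+3\kappa+m+\frac1m\ge8+3\kappa.
\end{equation*}

\emph{Case 2: $0<m<m_0$.} For $t\in[0,m_0]$ put
\begin{equation*}
r=\sqrt{\frac{1-\kappa t+t^2}2},\qquad s=\sqrt{\frac{1+\kappa t+t^2}2}.
\end{equation*}
Then $t\le r\le s\le1$, and $t=r$ only for $t=m_0$. We choose $t$ so that the lines
\begin{equation*}
\Gamma_1\colon x=-1+r(y+m),\qquad\Gamma_2\colon x=(t-\kappa)m+t(y-m),\qquad\Gamma_3\colon x=1-s(y-m)
\end{equation*}
meet at one point. At the height $y=m$, the horizontal gaps between consecutive lines are
\begin{equation*}
g_1=1+(t-\kappa-2r)m\quad\text{and}\quad g_2=1-(t-\kappa)m>0,
\end{equation*}
and they close at the rates $r-t$ and $t+s$. The continuous function $g_1(t+s)-g_2(r-t)$ is negative at $t=0$, where $r=s$ and $g_1<g_2$. It is positive at $t=m_0$, where $r=t$ and $g_1=1-m/m_0$. We fix a zero $t\in(0,m_0)$ of this function. Then $g_1>0$, and the three lines meet at a point $(x_0,y_0)$ with $y_0>m$ and $\abs{x_0}<1$. Put $\tau=r-s-t$, so that $-1\le\tau\le0$.

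For $\abs y<m$, let $B=\kappa,-\kappa,\kappa,-\kappa$, separated by $x=-1$, $x=(t-\kappa)y$ and $x=1$. For $y>m$, let $B=\kappa,-\kappa,\kappa$, separated by $x=\pm1$. In each of the three horizontal strips below, the pair $(A,C)$ starts from the value $(-1,1)$ on the far left and changes as indicated.
\begin{equation*}
\begin{array}{l|l|c|c}
\text{strip}&\text{edge}&(A,C)\text{ to its right}&q\\\hline
\abs y<m&x=-1-(y+m)&(1,-1)&-2\\
&\Gamma_1&(1-2r^2,1)&-2r\\
&x=(t-\kappa)y&(2r^2-1,-1)&2t\\
&x=1+r(y-m)&(-1,1)&-2r\\
&x=1-(y-m)&(1,-1)&-2\\\hline
m<y<y_0&x=-1-(y+m)&(1,-1)&-2\\
&\Gamma_1&(1-2r^2,1)&-2r\\
&\Gamma_2&(2s^2-1,-1)&2t\\
&\Gamma_3&(-1,1)&2s\\
&x=1+(y-m)&(1,-1)&2\\\hline
y>y_0&x=-1-(y+m)&(1,-1)&-2\\
&x=x_0-(y-y_0)&(\tau,-\tau)&1-\tau\\
&x=x_0+(y-y_0)&(-1,1)&-1-\tau\\
&x=1+(y-m)&(1,-1)&2
\end{array}
\end{equation*}
The edges are in the listed order; in the first strip this follows from $g_1,g_2>0$ and the symmetry. The function $C$ does not jump across $y=m$ or $y=y_0$. On the edge $x=(t-\kappa)y$ we have $[B]=2\kappa$, $q=2\kappa+2(t-\kappa)=2t$ and $[A]=4r^2-2=(t-\kappa)\,2t$. On $\Gamma_2$ we have $[A]=2r^2+2s^2-2=t\cdot2t$. On the other edges, the relation $[A]=\ell q$ is read off directly. So Lemma~\ref{L:flux} applies again.

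At the point $((t-\kappa)m,m)$ the flux $2t$ continues unchanged. At $(x_0,y_0)$ the incoming flux $-2r+2t+2s$ equals the outgoing flux $-2\tau$. The crossings with the lines $x=\pm1$ contribute nothing. The edges starting at $a$ have fluxes $2s,2\kappa,2$, and those ending at $a$ have fluxes $-2r,-2\kappa,-2$. Therefore the identity in \eqref{E:calib} holds with
\begin{equation*}
c'=4+4\kappa+2(r+s).
\end{equation*}
If $\kappa\le2$, then $\sqrt2\,r\ge1-\kappa t/2$ and $\sqrt2\,s\ge1+\kappa t/2$, so $c'\ge4+2\sqrt2+4\kappa$. If $\kappa>2$, then $(r+s)^2\ge r^2+s^2\ge1$ gives $c'\ge6+4\kappa\ge8+3\kappa$. This proves \eqref{E:osc}.
\end{proof}

\section{Embeddings of order below the dimension}

In this section $k<n$, so that $p>1$ and $p'=n/(n-k)$. We call $f\in M$ \emph{homogeneous} if, for each $\lambda>0$, one has $f(\lambda x)=\lambda^{k-n}f(x)$ for almost every $x$.

\begin{lemma}\label{L:kernel}
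There are homogeneous functions $F_\beta$, $\abs\beta=k$, such that $\nrm{F_\beta}_M\le w_\beta\nrm I$ and
\begin{equation}\label{E:repr}
u(0)=\sum_{\abs\beta=k}\int F_\beta\,D^\beta u\quad\text{for $u\in C_c^\infty(\rn)$}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:best} and the Hahn--Banach theorem, there is a family $(F_\beta)$ satisfying \eqref{E:repr} and the norm bounds. The set of all such families is convex and weak* compact. It is invariant under the commuting weak* continuous linear maps $F\mapsto\lambda^{n-k}F(\lambda\,\cdot)$. The Markov--Kakutani theorem provides a common fixed point.
\end{proof}

The next result improves the triangle inequality for two translates of a homogeneous function. No regularity is assumed.

\begin{proposition}\label{P:translate}
If $f\in M$ is homogeneous and $h\in\rn$, then
\begin{equation*}
\nrm{f-f(\cdot-h)}_M\le2(1-\eta)\nrm f_M,
\quad\text{where}\quad
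\eta=\frac{\min\{k,n-k\}}{6(2^k+2)\,n}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\nrm f_M=1$. By homogeneity, $\abs{\{\abs f>\lambda\}}$ is a constant multiple of $\lambda^{-p'}$, and the normalization makes this constant equal to $1$. In particular, $\int(\abs f-1)_+=p-1$. Since $E$ and $h$ can be dilated simultaneously, it suffices to show that
\begin{equation}\label{E:goal}
\int_E\abs{f(x)-f(x-h)}\dd x\le2p(1-\eta)\quad\text{whenever $\abs E=1$ and $h\in\rn$}.
\end{equation}
For $\theta>0$ and $X,Y\in\R$, define
\begin{equation*}
L_\theta(X,Y)=(\abs X-\theta)_++(\abs Y-\theta)_+-(\abs{X-Y}-2\theta)_+\ge0,
\end{equation*}
and put $\mathcal L=\int L_1\bigl(f(x),f(x-h)\bigr)\dd x$. The left-hand side of \eqref{E:goal} is at most
\begin{equation}\label{E:loss}
2+\int\bigl(\abs{f(x)-f(x-h)}-2\bigr)_+\dd x=2p-\mathcal L.
\end{equation}

We claim that, for $0<\theta\le\frac12$ and $X,Y,Z\in\R$,
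\begin{equation}\label{E:triangle}
L_1(X,Y)+L_1(X,Z)+L_\theta(Y,Z)\ge\min\bigl\{(\abs X-1)_+,\tfrac12\bigr\}.
\end{equation}
We may assume that $X>1$ and $Y\ge Z$. Considering separately the cases $\abs{X-Y}\le2$, $X-Y>2$ and $Y-X>2$, we find that
\begin{equation*}
L_1(X,Y)\ge\min\{X-1,1+Y\}.
\end{equation*}
This settles \eqref{E:triangle} if $Y\ge-\frac12$. If $Y<-\frac12$, then $\abs{Y-Z}=\abs Z-\abs Y\le\abs Z-\theta$, whence $L_\theta(Y,Z)\ge\abs Y-\frac12$. For $\abs Y\ge1$ this alone suffices. For $\abs Y<1$ we add the two estimates.

Now take $\theta=2^{k-n}$, $X=f(x)$, $Y=f(x+h)$ and $Z=f(x-h)$, and integrate \eqref{E:triangle}. Each of the first two terms gives $\mathcal L$. The substitution $x+h=2y$ and homogeneity show that the third gives $2^n\theta\mathcal L=2^k\mathcal L$. Therefore
\begin{equation*}
(2^k+2)\mathcal L\ge\int_1^{3/2}\lambda^{-p'}\dd\lambda=(p-1)\Bigl(1-\bigl(\tfrac23\bigr)^{\frac1{p-1}}\Bigr)\ge\frac13\min\{1,p-1\}.
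\end{equation*}
Thus $\mathcal L\ge2p\eta$, and \eqref{E:goal} follows from \eqref{E:loss}.
\end{proof}

\begin{theorem}\label{T:below}
If $k<n$, then
\begin{equation*}
2^{-\frac kn}\nrm I\le\alpha(I)\le\Bigl(1-\frac{\min\{k,n-k\}}{6(2^k+2)\,n}\Bigr)\nrm I.
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma~\ref{L:kernel} and Proposition~\ref{P:translate},
\begin{equation*}
u(a)-u(b)=\sum_{\abs\beta=k}\int\bigl(F_\beta(x-a)-F_\beta(x-b)\bigr)D^\beta u(x)\dd x\le2(1-\eta)\nrm I\nrm u_V
\end{equation*}
for every $u\in C_c^\infty(\rn)$. Both bounds now follow from Proposition~\ref{P:span}.
\end{proof}

\section{Embeddings of order equal to the dimension}

It remains to answer Question~\ref{Q:2} for $k=n\ge3$. We assume this until the end of the proof of Theorem~\ref{T:top}. We write $x=(x_1,x')$, and $B_R(a)$ is the open ball of radius $R$ centered at $a$, with $B_R=B_R(0)$.

\heading{Functions whose derivatives are measures}
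If the derivatives of $u$ of order $n$ are measures, we put $\mu_u=\sum_{\abs\beta=n}w_\beta\abs{D^\beta u}$. Let $\BB$ be the space of continuous functions on $\rn$ that vanish at infinity and have $\nrm u_V=\mu_u(\rn)<\infty$. We use the following standard facts, see \cite{AF,AFP}. If $G$ is a ball or an annulus in $\R^d$, then
\begin{equation}\label{E:interp}
\nrm u_{W^{n-1,1}(G)}\le C_G\bigl(\nrm u_{L^1(G)}+\abs{\nabla^nu}(G)\bigr).
\end{equation}
A set on which the right-hand side is bounded is relatively compact in $W^{n-1,1}(G)$. If $d=n$, the right-hand side also controls $\nrm u_{L^\infty(G)}$. Since $\nabla^{n-1}u$ is locally of bounded variation, $\mu_u$ has no atoms. For the same reason, the distribution $\nu_{x'}=\partial_1^nu(\cdot,x')$ is a measure for almost every $x'$, and $\abs{\partial_1^nu}=\abs{\nu_{x'}}\otimes\mathrm dx'$.

The inequality $\nrm u_\infty\le\nrm I\nrm u_V$ extends to $\BB$. Indeed, by the rescaled \eqref{E:interp}, cutting $u$ off in $B_{2R}\setminus B_R$ increases its norm by at most $C\bigl(\sup_{\abs x\ge R}\abs u+\mu_u(\rn\setminus B_R)\bigr)$, which tends to zero. One can then mollify.

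\begin{definition}
A nonzero function $u\in\BB$ is \emph{extremal at $a$} if $u(a)=\nrm I\nrm u_V$.
\end{definition}

\begin{proposition}\label{P:exist}
If $\sigma(I)=2\nrm I$, then there are $u\in\BB$ and $a\ne0$ such that $u$ is extremal at $a$ and $-u$ is extremal at $0$.
\end{proposition}

\begin{proof}
Take a maximizing sequence for $\sigma(I)$ in \eqref{E:best}. We translate and dilate its members, pass to a subsequence, and apply rotations tending to the identity. This gives a unit vector $a$ and $u_j\in C_c^\infty(\rn)$ with
\begin{equation*}
\nrm{u_j}_V\to1\quad\text{and}\quad u_j(a)-u_j(0)\to2\nrm I.
\end{equation*}
We may assume that $u_j\to v$ in $W^{n-1,1}_{\rm loc}$, and that $\mu_{u_j}$ converges weak* to a measure $\mu\ge\mu_v$ of mass at most $1$.

The function $v$ is bounded. The Sobolev--Lorentz inequality $\nrm{\nabla u_j}_{n,1}\le C\nrm{\nabla^nu_j}_1$ (see \cite{Tar}) gives $\nabla v\in L^{n,1}$. Let $\Phi$ be the fundamental solution of the Laplacian and put $u=\sum_i\partial_i\Phi*\partial_iv$. Since $\nabla\Phi$ belongs to the dual of $L^{n,1}$ and test functions are dense in $L^{n,1}$, the function $u$ is continuous and vanishes at infinity. The difference $v-u$ is bounded and harmonic, hence constant. So $u\in\BB$ and $\mu_u=\mu_v$, and we take $v$ continuous.

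Let $z\in\{0,a\}$, and let $\zeta$ be a test function with $0\le\zeta\le1$ and $\zeta(z)=1$. We apply the embedding to $\zeta(u_j-v)$. The terms in which $\zeta$ is differentiated tend to zero, so
\begin{equation*}
\limsup_{j\to\infty}\abs{u_j(z)-v(z)}\le\nrm I\int\zeta\dd(\mu+\mu_u).
\end{equation*}
As the support of $\zeta$ shrinks to $z$, the right-hand side tends to $\nrm I\mu(\{z\})$. With $m=\mu(\{0,a\})$, we obtain
\begin{equation*}
2\nrm I\le u(a)-u(0)+\nrm Im\le\nrm I\bigl(2\nrm u_V+m\bigr).
\end{equation*}
Since $\mu_u$ has no atoms, $\nrm u_V+m\le1$. Hence $m=0$, $\nrm u_V=1$ and $u(a)=-u(0)=\nrm I$.
\end{proof}

The next two propositions both rest on the fact that averaging an extremal function cannot cause much cancellation. The first one uses isotropic dilations.

\begin{proposition}\label{P:axes}
Let $v$ be extremal at $0$ and let $e\in\{\pm e_1,\dots,\pm e_n\}$. Then $g(t)=v(te)$ is nonnegative and convex on $[0,\infty)$. In particular, there is $c>0$ such that $g(0)-g(t)\ge ct$ for small $t>0$.
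\end{proposition}

\begin{proof}
We may take $e=e_1$. Put $P=(-\partial_1)^n$ and
\begin{equation*}
K_\eta(s,t)=\{x:s<x_1<t,\ \abs{x'}<\eta x_1\}.
\end{equation*}
The main step is to prove that the negative part of the measure $Pv$ satisfies
\begin{equation}\label{E:thin}
(Pv)^-\bigl(K_\eta(s,t)\bigr)=o(\eta^{n-1})\quad\text{as $\eta\to0_+$, for all $0<s<t$}.
\end{equation}

For $\chi\in C_c^\infty(0,\infty)$, define $W_\chi\in\BB$ by
\begin{equation*}
W_\chi(x)=\int_0^\infty v(\lambda x)\chi(\lambda)\frac{\mathrm d\lambda}\lambda .
\end{equation*}
Suppose that $\chi\ge0$ and $\chi=1$ on $[s/2,t]$. Then
\begin{equation*}
W_\chi(0)\le\nrm I\nrm{W_\chi}_V\le\nrm I\int_0^\infty\nrm{v(\lambda\,\cdot)}_V\,\chi(\lambda)\frac{\mathrm d\lambda}\lambda=W_\chi(0).
\end{equation*}
So equality holds in the triangle inequality for every derivative of order $n$. Consequently, $(PW_\chi)^-$ is the integral of the measures $(P[v(\lambda\,\cdot)])^-$, and
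\begin{equation}\label{E:nocancel}
(PW_\chi)^-\bigl(K_\eta(1,2)\bigr)=\int_0^\infty(Pv)^-\bigl(K_\eta(\lambda,2\lambda)\bigr)\chi(\lambda)\frac{\mathrm d\lambda}\lambda\ge(\log2)\,(Pv)^-\bigl(K_\eta(s,t)\bigr).
\end{equation}

In $\{x_1>0\}$ we use the coordinates $x=\mathrm e^\tau(1,z)$, $z\in\R^{n-1}$. Then $K_\eta(1,2)=\{0<\tau<\log2,\ \abs z<\eta\}$ and
\begin{equation}\label{E:euler}
x_1^nP=\prod_{j=0}^{n-1}(j-\partial_\tau+z\cdot\nabla_z)=Q(\partial_\tau)+\sum_{1\le\abs\gamma\le n}z^\gamma\partial_z^\gamma Q_\gamma(\partial_\tau),
\end{equation}
where $Q(\xi)=\prod_{j=0}^{n-1}(j-\xi)$ and the $Q_\gamma$ are polynomials. Since $\partial_\tau W_\chi=-W_{\lambda\chi'}$, every polynomial in $\partial_\tau$ maps $W_\chi$ into $\BB$.

Let $w\in\BB$, written in the new coordinates, and let $1\le\abs\gamma\le n$. We apply the rescaled \eqref{E:interp} in the variable $z$ to $w(\tau,z)-w(\tau,0)$ and integrate in $\tau$. This bounds the total variation of $z^\gamma\partial_z^\gamma w$ on $K_\eta(1,2)$ by
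\begin{equation*}
C\eta^{n-1}\sup_{K_\eta(1,2)}\abs{w(\tau,z)-w(\tau,0)}+C\eta^n\abs{\nabla_z^nw}\bigl(K_\eta(1,2)\bigr)=o(\eta^{n-1}).
\end{equation*}
Hence the sum in \eqref{E:euler}, applied to $W_\chi$, has total variation $o(\eta^{n-1})$ on $K_\eta(1,2)$.

We now choose $\chi$ so that the remaining term is positive. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(0,1]$ and $\vartheta=1$ on $[2,\infty)$. Put $\chi(\lambda)=\vartheta(L\lambda)-\vartheta(\lambda/L)$ for large $L$. The function $\psi=\prod_{j=0}^{n-1}(j+\lambda\partial_\lambda)\vartheta$ is supported in $[1,2]$, and $\int\psi(\lambda)\,\mathrm d\lambda/\lambda=(n-1)!$. Therefore
\begin{equation*}
Q(\partial_\tau)W_\chi(x)=\int_1^2\bigl(v(\lambda x/L)-v(L\lambda x)\bigr)\psi(\lambda)\frac{\mathrm d\lambda}\lambda\longrightarrow(n-1)!\,v(0)>0
\end{equation*}
as $L\to\infty$, uniformly on $K_1(1,2)$. For a fixed large $L$, the left-hand side of \eqref{E:nocancel} is thus $o(\eta^{n-1})$. This proves \eqref{E:thin}.

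Take nonnegative $\varphi\in C_c^\infty(s,t)$ and $\xi\in C_c^\infty(\{\abs{x'}<s\})$ with $\int\xi=1$. By the continuity of $v$ and by \eqref{E:thin},
\begin{equation*}
\int g\,\varphi^{(n)}=\lim_{\eta\to0_+}\int\varphi(x_1)\,\eta^{1-n}\xi(x'/\eta)\dd(Pv)\ge0.
\end{equation*}
So $(-1)^ng^{(n)}\ge0$ on $(0,\infty)$ in the sense of distributions. All derivatives of a mollification of $g$ vanish at infinity. Integrating from infinity, we therefore get $(-1)^jg^{(j)}\ge0$ for $j=n-1,\dots,0$. The last assertion follows from convexity, because $g(0)>0$ and $g$ vanishes at infinity.
\end{proof}

Dilations of a single variable show that sign changes of $\partial_1^nv$ on short intervals carry little mass.

\begin{proposition}\label{P:flat}
Let $v$ be extremal at $0$, let $\nu_{x'}=\partial_1^nv(\cdot,x')$, and let $a_1\ne0$. There is $C$ such that the intervals $J_\varrho=(a_1-\varrho,a_1+\varrho)$, $0<\varrho<\abs{a_1}/2$, satisfy
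\begin{equation*}
\int_{\R^{n-1}}\min\bigl\{\nu_{x'}^+(J_\varrho),\nu_{x'}^-(J_\varrho)\bigr\}\dd x'\le C\varrho^2 .
\end{equation*}
\end{proposition}

\begin{proof}
Assume that $a_1>0$ and put $\delta=\log\frac{a_1+\varrho}{a_1-\varrho}\le C\varrho$. Let $v^\tau(x)=v(\mathrm e^\tau x_1,x')$, and let $\bar v$ be the mean of $v^\tau$ over $\tau\in[-\delta,\delta]$. As $\bar v(0)=v(0)$, extremality gives $\nrm{\bar v}_V\ge\nrm v_V$. On the other hand,
\begin{equation*}
\abs{D^\beta v^\tau}(\rn)=\mathrm e^{(\beta_1-1)\tau}\abs{D^\beta v}(\rn).
\end{equation*}
The interval of averaging is symmetric, so the mean of $\nrm{v^\tau}_V$ is at most $(1+C\delta^2)\nrm v_V$. The defect in the triangle inequality is nonnegative for every $\beta$. For $\beta=ne_1$ we conclude that
\begin{equation}\label{E:defect}
\frac1{2\delta}\int_{-\delta}^\delta\abs{\partial_1^nv^\tau}(\rn)\dd\tau-\abs{\partial_1^n\bar v}(\rn)\le C\delta^2 .
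\end{equation}

Fix $x'$, and let $A^\pm$ be the means over $\tau$ of the measures $(\partial_1^nv^\tau(\cdot,x'))^\pm$. The contribution of this line to the left-hand side of \eqref{E:defect} is twice the mass of $\min\{A^+,A^-\}$. The measure $\partial_1^nv^\tau(\cdot,x')$ is $\mathrm e^{(n-1)\tau}$ times the image of $\nu_{x'}$ under $s\mapsto\mathrm e^{-\tau}s$. For each $s\in J_\varrho$, the points $\mathrm e^{-\tau}s$, $\abs\tau\le\delta$, sweep out all of $J_\varrho$. Hence
\begin{equation*}
A^\pm\ge\mathrm e^{-(n-1)\delta}\,\nu_{x'}^\pm(J_\varrho)\,\frac{\mathrm dt}{2\delta t}\quad\text{on $J_\varrho$}.
\end{equation*}
Since $\int_{J_\varrho}\mathrm dt/t=\delta$, the contribution of the line is at least $\mathrm e^{-(n-1)\delta}\min\{\nu_{x'}^+(J_\varrho),\nu_{x'}^-(J_\varrho)\}$. Integration in $x'$ finishes the proof.
\end{proof}

We now play the linear bound of Proposition~\ref{P:axes} at one peak against the quadratic bound of Proposition~\ref{P:flat}, which comes from the other peak.

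\begin{theorem}\label{T:top}
If $k=n\ge3$, then $\alpha(I)<\nrm I$.
\end{theorem}

\begin{proof}
Suppose not. Then $\sigma(I)=2\nrm I$ by Proposition~\ref{P:span}, and we take $u$ and $a$ from Proposition~\ref{P:exist}. By Proposition~\ref{P:axes}, $u$ is nonnegative on the coordinate lines through $a$. As $u(0)<0$, at least two coordinates of $a$ are nonzero. After relabeling, $a_1\ne0$ and $a_2\ne0$.

\medskip
\emph{Blow-up at $a$.} Put
\begin{equation*}
\Theta(\varrho)=\mu_u\bigl(B_\varrho(a)\bigr)+\osc_{B_\varrho(a)}u .
\end{equation*}
This function is bounded, and Proposition~\ref{P:axes} gives $\Theta(\varrho)\ge c\varrho$ for small $\varrho$. Choose $\varrho_j\ge1/j$ at which $\Theta(\varrho)\varrho^{-3/2}$ is at least half of its supremum over $\varrho\ge1/j$. These suprema tend to infinity, so $\varrho_j\to0$. The functions
\begin{equation*}
u_j(x)=\frac{u(a+\varrho_jx)-u(a)}{\Theta(\varrho_j)}
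\end{equation*}
are nonpositive, vanish at $0$, and satisfy
\begin{equation}\label{E:normal}
\mu_{u_j}(B_1)+\osc_{B_1}u_j=1,\qquad\mu_{u_j}(B_R)+\osc_{B_R}u_j\le2R^{\frac32}\quad\text{for $R\ge1$}.
\end{equation}
A subsequence converges in $W^{n-1,1}_{\rm loc}$ to a function $U$ such that
\begin{equation}\label{E:growth}
-2R^{\frac32}\le U\le0\ \text{ a.e.\ in $B_R$}\quad\text{and}\quad\mu_U(B_R)\le2R^{\frac32}\quad\text{for $R\ge1$}.
\end{equation}

\emph{The limit is not constant.} Since $-u$ is extremal at $0$, we have $\nrm u_V\le\nrm{u-\varphi}_V$ for every $\varphi\in\BB$ with $\varphi(0)=0$. Suppose that $U$ equals a constant $c_0$. Take $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For large $j$, the rescaled copy of $\zeta(u_j-c_0)$ is supported away from the origin, so it can serve as $\varphi$. This gives
\begin{equation*}
\mu_{u_j}(B_2)\le\mu_{(1-\zeta)(u_j-c_0)}(B_2)\le\int_{B_2}(1-\zeta)\dd\mu_{u_j}+C\nrm{u_j-c_0}_{W^{n-1,1}(B_2)}.
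\end{equation*}
Hence $\mu_{u_j}(B_1)\to0$. The $L^\infty$ version of \eqref{E:interp} then gives $\nrm{u_j-c_0}_{L^\infty(B_1)}\to0$. This contradicts \eqref{E:normal}.

\medskip
\emph{The limit does not depend on $x_1$ and $x_2$.} Put $\nu^j_{x'}=\partial_1^nu_j(\cdot,x')$. We apply Proposition~\ref{P:flat} to $-u$ with $\varrho=R\varrho_j$ and rescale. For each $R\in\N$ and large $j$,
\begin{equation*}
\int_{\R^{n-1}}\min\bigl\{(\nu^j_{x'})^+(-R,R),(\nu^j_{x'})^-(-R,R)\bigr\}\dd x'\le\frac{CR^2\varrho_j^2}{\Theta(\varrho_j)}\le C'R^2\varrho_j\longrightarrow0.
\end{equation*}
Pass to a further subsequence such that, for almost every $x'$, the integrand tends to zero for all $R\in\N$ and $u_j(\cdot,x')\to U(\cdot,x')$ in $L^1_{\rm loc}(\R)$. For such $x'$, the $n$-th derivative of $\phi=U(\cdot,x')$ has one sign on each interval $(-R,R)$, and therefore on $\R$.

Let $\xi\in C_c^\infty(\R)$ be nonnegative and equal to $1$ near $0$. By \eqref{E:growth}, for almost every $x'$,
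\begin{equation*}
\int\xi(t/R)\dd\abs{\phi^{(n)}}(t)=R^{-n}\abs*{\int\xi^{(n)}(t/R)\phi(t)\dd t}\le C_{x'}R^{\frac52-n}\quad\text{for $R\ge1$}.
\end{equation*}
As $n\ge3$, letting $R\to\infty$ shows that $\phi$ is a polynomial. By \eqref{E:growth} it is affine and nonpositive, hence constant. Thus $U$ does not depend on $x_1$. The same argument applies to $x_2$.

\medskip
\emph{Conclusion.} The measure $\mu_U$ is invariant under translations in two independent directions. If it were nonzero, $\mu_U(B_R)$ would grow at least like $R^2$, which \eqref{E:growth} forbids. So $U$ is a polynomial. By \eqref{E:growth} again it is constant, a contradiction.
\end{proof}

Proposition~\ref{P:span} together with Theorems~\ref{T:plane}, \ref{T:below} and~\ref{T:top} covers all pairs $k\le n$. We arrive at the answer to Question~\ref{Q:2}, which takes the place of \cite[Theorem~5.5]{LMOP}.

\begin{theorem}\label{T:main}
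Let $k,n\in\N$, $k\le n$, let $\Omega\subset\rn$ be open, bounded and nonempty, and let $I$ be the embedding \eqref{E:emb} with any of the norms \eqref{E:norm}. Then
\begin{equation*}
2^{-\frac kn}\nrm I\le\alpha(I)=\frac{\sigma(I)}2<\nrm I .
\end{equation*}
Thus $I$ is never maximally non-compact. The first inequality is an equality for $k=1$, and it is strict for $k=n=2$, where $\alpha(I)$ is given by Theorem~\ref{T:plane}.
\end{theorem}

\end{document}
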